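\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ut}{\operatorname{U}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}

\title[Spectral uniqueness by counting weights]{Spectral uniqueness on symplectic groups by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lauret's theorem that no other left-invariant metric on $\mathrm{Sp}(n)$ has the Laplace spectrum of a given bi-invariant metric.
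The original proof classifies the irreducible representations of dimension at most $4n^2$.
We replace this classification by a count of weights modulo $2n$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{spectrum} of a closed Riemannian manifold $(M,g)$ is the list of eigenvalues of its Laplacian $\Delta_g$ on functions, with multiplicities.
Metrics with the same list are said to be \emph{isospectral}.

The spectrum determines the volume, but in general not the metric.
Even on compact Lie groups there are continuous isospectral families of non-isometric left-invariant metrics, found by Schueth~\cite{Schueth} and Proctor~\cite{Proctor}.
Bi-invariant metrics are expected to be more rigid, and Gordon, Schueth and Sutton~\cite{GSS} gave evidence for a positive answer to the following question.

\begin{question}\label{question}
On a compact simple Lie group, does the spectrum single out each bi-invariant metric among all left-invariant ones?
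\end{question}

They proved that it does so in a neighborhood of the bi-invariant metric.
The answer is positive for $\SU(2)\simeq\Sp(1)$ by Tanno's theorem on round spheres~\cite{Tanno}, and for $\SO(3)$ by work of Schmidt and Sutton (see \cite{LSS}, and \cite{Lauret3} for another proof).
Lauret~\cite{Lauret} settled the question for all symplectic groups.

\begin{theorem}[Lauret]\label{thm:main}
Let $n\geq1$, and let $g$ and $g_0$ be isospectral left-invariant metrics on $\Sp(n)$.
If $g_0$ is bi-invariant, then $g=g_0$.
\end{theorem}

The purpose of this note is to simplify the proof in \cite{Lauret}, which is the only one we know of for $n\geq2$.
We keep its plan.
The first positive eigenvalue has multiplicity $4n^2$, this number alone identifies the eigenspace of $\Delta_g$, and the trace comparison of \cite[Prop.~3.1]{GSS} then identifies $g$.

The difficulty lies in identifying the eigenspace.
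In \cite{Lauret}, the irreducible representations of dimension at most $4n^2$ are listed in four tables, by means of the Weyl dimension formula, estimates of Goldstein, Guralnick and Stong, and a further check of all sums of two fundamental weights.
A Diophantine equation is then solved for each table, and two unwanted solutions are discarded.
The case $n=1$ is quoted from \cite{Tanno}.

We work directly with the weights of the eigenspace (Lemma~\ref{lem:count}).
The main point is that its zero weight space vanishes, because its dimension is both divisible by $2n$ and smaller than $2n$.
No dimension formula or list of representations is needed, and $n=1$ is included.
All that is left of the case analysis is the size of two orbits of the group of signed permutations.

The individual tools are known.
Bounding dimensions by Weyl orbits is standard, see for instance \cite{Luebeck}.
Bounds for the zero weight space like Lemma~\ref{lem:weights}(c) appear in \cite[Lem.~15]{GLM} and \cite[Lems.~3.6, 3.7]{ESW}.
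Lemma~\ref{lem:weights}(b) is a form of the parity argument used in \cite{Lauret} for $n=2,4$.
We prove what we need of these, and of the trace comparison, so that only textbook facts are assumed.

\section{The Laplacian of a left-invariant metric}\label{sec:preliminaries}

We realize $G=\Sp(n)$ as
\[
G=\{x\in\Ut(2n): x^tJx=J\},
\qquad
J=\begin{pmatrix}0&I_n\\-I_n&0\end{pmatrix}\in G.
\]
Its Lie algebra $\mathfrak g$ is simple, of dimension $m=n(2n+1)$.
The bi-invariant metrics are therefore the positive multiples of
\[
g_0(X,Y)=-\tfrac12\tr(XY),\qquad X,Y\in\mathfrak g.
\]
Scaling two metrics by the same factor preserves isospectrality, so from now on $g_0$ denotes this particular metric.

Let $T$ be the maximal torus of matrices $\diag(z_1,\dots,z_n,\bar z_1,\dots,\bar z_n)$ with $|z_i|=1$.
We identify the character $z_1^{a_1}\cdots z_n^{a_n}$ with $\mu=(a_1,\dots,a_n)\in\Z^n$.
The standard basis $\varepsilon_1,\dots,\varepsilon_n$ is orthonormal for the inner product induced by $g_0$, and the Weyl group $W$ acts by signed permutations.
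The roots are the $2n(n-1)$ short roots $\pm\varepsilon_i\pm\varepsilon_j$ ($i<j$) and the $2n$ long roots $\pm2\varepsilon_i$.
The irreducible representations $V_\mu$ are indexed by their highest weights, which satisfy $a_1\geq\dots\geq a_n\geq0$, and $V_{\varepsilon_1}=\C^{2n}$.

If $g$ is left-invariant and $Y_1,\dots,Y_m$ is a $g$-orthonormal basis of $\mathfrak g$, then (see \cite[Lem.~1]{Urakawa})
\begin{equation}\label{eq:Laplacian}
\Delta_g f(x)=-\sum_{k=1}^m \frac{d^2}{ds^2}\Big|_{s=0} f(x\exp sY_k).
\end{equation}
For $g=g_0$ this is the Casimir operator.
By the Peter--Weyl theorem and \cite[Prop.~5.28]{Knapp}, its spectrum consists of the numbers
\[
\sum_{i=1}^n a_i\big(a_i+2(n+1-i)\big),
\]
one for each highest weight $\mu$, repeated $(\dim V_\mu)^2$ times.
For $\mu\neq0$ this sum is at least $2n+1$, with equality exactly when $\mu=\varepsilon_1$.
Hence
\begin{equation}\label{eq:first}
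\text{$2n+1$ is an eigenvalue of $\Delta_{g_0}$ of multiplicity $4n^2$.}
\end{equation}

The next lemma is the trace comparison of Gordon, Schueth and Sutton, in the case of the representation $\C^{2n}$.

\begin{lemma}\label{lem:trace}
Let $g$ be a left-invariant metric with $\vol(g)\leq\vol(g_0)$.
If all matrix entries $x\mapsto x_{ij}$ are eigenfunctions of $\Delta_g$ with the same eigenvalue $\lambda\leq 2n+1$, then $g=g_0$.
\end{lemma}

\begin{proof}
Choose a $g$-orthonormal basis $Y_1,\dots,Y_m$ that is also $g_0$-orthogonal, and put $\sigma_k=g_0(Y_k,Y_k)$.
Applying \eqref{eq:Laplacian} to the matrix entries at the identity gives $-\sum_k Y_k^2=\lambda I_{2n}$.
Taking traces, we get $\sum_k\sigma_k=n\lambda$.
Thus
\[
1\leq\left(\frac{\vol(g_0)}{\vol(g)}\right)^{2/m}
=(\sigma_1\cdots\sigma_m)^{1/m}
\leq\frac{\sigma_1+\dots+\sigma_m}{m}
=\frac{\lambda}{2n+1}\leq1.
\]
The geometric and arithmetic means both equal $1$, so every $\sigma_k$ equals $1$.
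\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Call $|a_1|+\dots+|a_n|$ the \emph{level} of $\mu\in\Z^n$.
Let $\nu_\ell$ be the vector of level $\ell$ whose coordinates are non-negative, non-increasing, and all within $1$ of each other.
Let $o_\ell$ be the size of its $W$-orbit.
For $\ell\leq n$ we have
\[
\nu_\ell=\varepsilon_1+\dots+\varepsilon_\ell,
\qquad
o_\ell=2^\ell\binom n\ell .
\]
If $\mu$ has exactly $k$ non-zero coordinates, then $o_k$ divides $|W\mu|$, since taking signs of coordinates maps $W\mu$ equivariantly onto $W\nu_k$.

We write $E_\mu$ for the weight spaces of a representation $E$.
Their dimensions, the multiplicities, are constant on $W$-orbits.

\begin{lemma}\label{lem:weights}
Let $E$ be the complexification of a finite-dimensional real representation of $G$ with no non-zero fixed vector.
\begin{enumerate}
\item[(a)] If $E$ has a weight of level $\ell$, then $\nu_\ell,\nu_{\ell-2},\dots$, down to $\nu_1$ or $\nu_0=0$, are weights of $E$.
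\item[(b)] Weights of odd level have even multiplicity.
\item[(c)] The multiplicities of the roots add up to at least $2n\dim E_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the representation theory of $\mathfrak{sl}_2$, if $\mu$ is a weight and $\alpha$ is a root with $\langle\mu,\alpha\rangle>0$, then $\mu-\alpha$ is a weight.
Start from a weight of level $\ell$ with non-negative coordinates.
Subtracting $\varepsilon_i-\varepsilon_j$ when $a_i\geq a_j+2$ keeps the level and decreases $\sum a_i^2$, so repeating this leads to a permutation of $\nu_\ell$.
If $\ell\geq2$, we can then subtract a root $\varepsilon_i+\varepsilon_j$, possibly with $i=j$, keeping the coordinates non-negative.
This gives a weight of level $\ell-2$.

(b) We have $JtJ^{-1}=t^{-1}$ for $t\in T$, so both $J$ and complex conjugation map $E_\mu$ to $E_{-\mu}$.
Hence $v\mapsto J\cdot\bar v$ is a conjugate-linear map of $E_\mu$ to itself.
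Its square is the action of $J^2=-I_{2n}\in T$, which is $-1$ if the level is odd.
In that case $E_\mu$ is a quaternionic vector space.

(c) A vector of $E_0$ killed by all simple root vectors is zero, since otherwise it would be a highest weight vector of weight $0$, hence fixed by $G$.
So $E_0$ embeds in the direct sum of the $E_\alpha$ with $\alpha$ simple.
There are $n-1$ short simple roots and one long one, and in all there are $2n$ times as many roots of each length.
Roots of equal length are $W$-conjugate, so
\[
\sum_{\alpha\text{ root}}\dim E_\alpha
=2n\sum_{\alpha\text{ simple}}\dim E_\alpha
\geq 2n\dim E_0. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
If $E$ is as in Lemma~\ref{lem:weights} and $\dim E=4n^2$, then $E$ is a direct sum of copies of $\C^{2n}$.
\end{lemma}

\begin{proof}
It suffices to show that all weights have level $1$, for then every irreducible summand has highest weight $\varepsilon_1$.

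\smallskip
\emph{Odd levels.}
Suppose that some weight has odd level at least $3$.
By (a) and (b), $\nu_1$ and $\nu_3$ have multiplicity at least $2$.
Hence $4n+2o_3\leq4n^2$, that is, $o_3\leq 2n(n-1)$.
This is false for $n=1$, for $n=2$ (where $\nu_3=(2,1)$ and $o_3=8$), and for $n\geq4$ (where $o_3=\frac43n(n-1)(n-2)$).
For $n=3$, the two orbits counted twice account for $28$ of the $36$ weights.
None of the other eight can have odd level, since its orbit counted twice would take up at least $12$ places.
None can have even level, since by (c) and (a) the $12$ short roots would then be weights.
This is a contradiction.

\smallskip
\emph{Even levels.}
We claim that $2n$ divides $|W\mu|$ for every weight $\mu\neq0$.
Let $k$ be the number of non-zero coordinates of $\mu$.
If $k\leq2$ or $n=4$, then $2n$ divides $o_k=2^k\binom nk$, and the claim holds.
Otherwise $n=3$ or $n\geq5$, and $\mu$ has level at least $3$.
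This level is even by the first part, so $\nu_0,\nu_2,\nu_4$ are weights by (a).
Now $o_4\geq4n(n-1)$: for $n=3$ we have $\nu_4=(2,1,1)$ and $o_4=24$, and for $n\geq5$ we have $o_4=\frac23n(n-1)(n-2)(n-3)$.
Therefore $\dim E\geq 1+o_2+o_4\geq1+6n(n-1)>4n^2$, which is absurd.
The claim follows.

Counting the weights orbit by orbit, and using (c), we obtain
\[
\dim E_0\equiv 4n^2\equiv0 \pmod{2n},
\qquad
\dim E_0\leq\frac{4n^2}{2n+1}<2n.
\]
Thus $E_0=0$, and by (a) no weight has even level.
\end{proof}

Isospectral metrics have equal volumes, by Weyl's law.
In view of \eqref{eq:first}, Theorem~\ref{thm:main} is thus a consequence of the following statement, which also contains the refinement in \cite[Thm.~3.2]{Lauret}.

\begin{theorem}\label{thm:stronger}
Let $n\geq1$, and let $g$ be a left-invariant metric on $\Sp(n)$ with $\vol(g)\leq\vol(g_0)$.
If $\Delta_g$ has an eigenvalue $\lambda\leq2n+1$ of multiplicity exactly $4n^2$, then $g=g_0$.
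\end{theorem}

\begin{proof}
Let $E$ be the complex $\lambda$-eigenspace, which is the complexification of the real one.
Left translations are isometries, so $G$ acts on both by $(x\cdot f)(y)=f(x^{-1}y)$.
A fixed vector is a constant function, and $\lambda\neq0$ because the eigenvalue $0$ is simple.
So $E$ has no non-zero fixed vector, and by Lemma~\ref{lem:count} it is a sum of copies of $\C^{2n}$.

For $f\in E$, it follows that $f(x)=(x^{-1}\cdot f)(I_{2n})$ is a linear function of the matrix $x^{-1}=J^{-1}x^tJ$.
Hence $E$ lies in the span of the $4n^2$ functions $x_{ij}$.
As $\dim E=4n^2$, it equals this span, and Lemma~\ref{lem:trace} gives $g=g_0$.
\end{proof}

\begin{remark}
As noted in \cite{Lauret}, the multiplicity alone does not identify the eigenspace for other simple groups.
For example, for $n\geq5$ the real representation $\R^n\oplus\Lambda^2\R^n\oplus\Lambda^2\R^n$ of $\SO(n)$ has no non-zero fixed vector and has the same dimension as $n$ copies of $\R^n$.
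We therefore claim no new case of Question~\ref{question}.
\end{remark}

\end{document}
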